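\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\addvspace{0.3cm}\noindent{\it Proof.} }{\hfill$\blacksquare$\par\addvspace{0.3cm}}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Dn}[Tm]{Definition}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\bH{{\mathbf H}}
\def\bN{{\mathbf N}}
\def\bk{{\mathbf k}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Weyl functions of generalized Dirac systems with measurable Hamiltonians:
inverse problem, local uniqueness, and triangular factorization}
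\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonical systems with $2p\times 2p$ Hamiltonians $H=\beta^*\beta$, where $\beta J\beta^*=D<0$,
are treated under the sole assumption that $H$ is locally summable. A complete set of spectral
data is found and characterized, and $H$ is recovered from it. For scalar $D$ the data reduce to
the Weyl function. A local Borg--Marchenko theorem is proved in necessary and sufficient form.
Uniqueness is extended to all positive definite Hamiltonians and is shown to fail for indefinite $D$.
As an application, every positive, bounded, and invertible matrix Wiener--Hopf operator is shown
to admit triangular factorization.
\end{abstract}

\section{Introduction}

The Weyl function of a one-dimensional system is expected to determine the system, and its high
energy behaviour is expected to determine the system near the endpoint. For Schr\"odinger operators
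the local statement goes back to \cite{Si,GeSi}. For matrix Dirac systems, local uniqueness, recovery
of the potential, and characterization of Weyl functions are treated in \cite{CG,GeS,SaA1}.
For $2\times2$ canonical systems no smoothness is needed: see the theorem of de Branges \cite{dB}
and its local version by Langer and Woracek \cite{LW}. These two results depend on the ordering
theorem for de Branges spaces, which fails for larger systems.

For $2p\times 2p$ systems the results known to us require a priori information. Fritzsche, Kirstein,
and A.~Sakhnovich \cite{FKS} considered Hamiltonians $H=\beta^*\beta$ such that $\beta J\beta^*=D$ is
a constant negative diagonal matrix. They solved the inverse problem and proved a local uniqueness
theorem \cite[Theorems 4.4, 4.5]{FKS} in a subclass $\cH(D)$. By definition, its members are generated
by a locally square-summable accelerant through a family of boundedly invertible operators. The later
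paper \cite{SaA2} deals with $\beta J\beta^*=0$ and twice differentiable $\beta$. In the general theory of
Arov and Dym \cite{AD1,AD2}, the Weyl function is supplemented by a chain of pairs of inner functions,
and uniqueness is proved among the systems whose fundamental solutions are \emph{regular}. This
property is known, for instance, for Dirac systems with locally summable potentials.

In this paper we solve the inverse problem of \cite{FKS} for \emph{all} locally summable Hamiltonians
with $\beta J\beta^*=D<0$. We use the data of Arov and Dym and the operator identities of
L.~Sakhnovich \cite{SaL}. The main new point is that regularity need not be assumed, because it
follows from a pointwise algebraic condition on $H$.

In Section \ref{Dir} we attach to $H$ its Weyl function $\vp$ and a \emph{type function} $G(x)$, and prove
that $G(x)$ is unitarily equivalent to $|D|$. Section \ref{Dens} contains the regularity and
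uniqueness theorems, which also cover all $H>0$. The main results are Theorems \ref{Inv} and \ref{BM} in
Section \ref{InvS}. The first characterizes the pairs $(\vp,G)$ and recovers $H$, and the second is the local
Borg--Marchenko theorem. One has $G\equiv|D|$ if $D$ is scalar or if $H\in\cH(D)$.
In Section \ref{Fact} we show that every $G$ occurs when the spectral measure is sampling.
This yields the matrix case of L.~Sakhnovich's problem on triangular factorization of Wiener--Hopf
operators. The scalar case was solved by Bessonov \cite{B}; see also \cite{BR}.
Section \ref{Ex} shows that definiteness of $D$ is needed, and that in general not every $G$ occurs.

We write $U^\#(z)=U(\bar z)^*$, and $[a;b]$ is a block column. The prime denotes $d/dx$, the symbol $\sim$
means unitary equivalence, and $\sigma_k(G)$ is the sum of the $k$ smallest eigenvalues of $G$.
The Hardy and Smirnov classes of the half-planes $\BC_\pm$ (understood entrywise) are $\bH^2_\pm$ and $\bN_\pm$, and
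$\bH^\infty=\bH^\infty(\BC_+)$. The norm in $L^2(\BR)$ is given by $\|u\|^2=\frac1{2\pi}\int|u|^2dt$, and $P_\pm$ are the
projectors onto $\bH^2_\pm$. Schur functions are the contractive elements of $\bH^\infty$. A square matrix function
$O$ is outer if $O^{\pm1}\in\bN_+$. Unless stated otherwise, inner factors stand on the left.
For inner $b$ we put $\cK(b)=\bH^2_+\ominus b\bH^2_+$ and $\cK_-(b)=\bH^2_-\ominus b^*\bH^2_-$. Finally,
$PW_a=\cK(e^{iaz}I)$, the projector onto $PW_a$ is $P_a$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\section{Canonical system: type function and direct problem}\label{Dir}

\subsection{Canonical system and $j$-inner functions}
Consider the system
\begin{equation}\label{sys}
w'(x,z)=izJH(x)w(x,z),\quad w(0,z)=I_{2p},\quad
J=\begin{bmatrix}0&I_p\\ I_p&0\end{bmatrix},
\end{equation}
where $H\ge0$ is locally summable on $[0,\infty)$. Fix $D=\diag\{d_1,\dots,d_p\}<0$ and put
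$d_-=\min|d_k|$, $d_+=\max|d_k|$.

\begin{Dn}
The class $\cC(D)$ consists of all locally summable $H$ such that, for a measurable $p\times2p$ matrix function $\beta$,
\begin{equation}\label{class}
H=\beta^*\beta,\qquad \beta J\beta^*=D\quad\text{a.e.}
\end{equation}
A holomorphic $p\times p$ matrix function $\vp$ is a Weyl function if the entries of
$\beta w(\cdot,z)[I_p;-i\vp(z)]$ belong to $L^2(0,\infty)$ for all $z\in\BC_+$.
\end{Dn}

We change the signature matrix by setting
\begin{gather*}
j=\begin{bmatrix}I_p&0\\0&-I_p\end{bmatrix},\qquad
K=\frac1{\sqrt2}\begin{bmatrix}I_p&-I_p\\ I_p&I_p\end{bmatrix},\\
W_x(z)=Kw(x,\bar z)^*K^*,\qquad h=KHK^*,\qquad \gamma=\beta K^*.
\end{gather*}
Since $KJK^*=-j$, we have $W'=izWhj$ and
\begin{equation}\label{ker}
\bk_x(z,\lambda):=\frac{W_x(z)jW_x(\lambda)^*-j}{i(z-\bar\lambda)}=\int_0^xW_t(z)h(t)W_t(\lambda)^*dt .
\end{equation}
Thus $W_x$ is $j$-inner: $W_xjW_x^*\le j$ in $\BC_+$, with equality on $\BR$. The same holds for
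$W_\Delta=W_x^{-1}W_y$, where $\Delta=(x,y)$.

We use the following classical facts (see \cite{AD1} for (A) and (B), and \cite{Bo,dB} for (C)).

\smallskip
(A) An entire $W=\{W_{ik}\}_{i,k=1}^2$ is $j$-inner if and only if
\[
\Sigma=\begin{bmatrix}s_{11}&s_{12}\\ s_{21}&s_{22}\end{bmatrix}
=\begin{bmatrix}W_{11}-W_{12}W_{22}^{-1}W_{21}&W_{12}W_{22}^{-1}\\ -W_{22}^{-1}W_{21}&W_{22}^{-1}\end{bmatrix}
\]
is inner. In that case $s_{11}^{-1}=W_{11}^\#$ and $s_{11}^{-1}s_{12}=W_{21}^\#$. Moreover,
$s_{11}=\theta O_1$ and $s_{22}=O_2\omega$, where $O_1,O_2$ are outer and $\theta,\omega$ are entire and inner.
Entire inner functions are always normalized to equal $I_p$ at zero, and $\{\theta,\omega\}$ is called the
\emph{associated pair} of $W$. An inner function is entire if and only if its determinant is $ce^{iaz}$.
If $f$ is holomorphic and $\|f(z)\|<1$ in $\BC_+$, then $I_p-f$ is outer. For a product of entire $j$-inner functions,
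\begin{equation}\label{prod}
s_{11}^{UV}=s_{11}^U\Omega_1s_{11}^V,\qquad s_{22}^{UV}=s_{22}^V\Omega_2s_{22}^U,\qquad
s_{12}^{UV}-s_{12}^U\in\theta^U\bH^\infty\omega^U,
\end{equation}
where $\Omega_1=(I_p-s_{12}^Vs_{21}^U)^{-1}$ and $\Omega_2=(I_p-s_{21}^Us_{12}^V)^{-1}$ are outer.
The objects corresponding to $W_x$ are denoted by $s^x_{ik},\theta_x,\omega_x$, and similarly for $W_\Delta$.

\smallskip
(B) By Potapov's theorem, an entire $j$-inner $U$ with $U(0)=I$ is the monodromy matrix of a canonical system.
Hence $N=-i\,\partial_zU(0)j\ge0$ and $\|U(z)-I-izNj\|\le e^{|z|\tr N}-1-|z|\tr N$. Consequently, if $U_0=I$, all
$U_x^{-1}U_y$ $(x<y)$ are such functions, and $N(x)$ is absolutely continuous, then $U'=izUN'j$.
The same holds with $I_p$ in place of $j$.

\smallskip
(C) An entire function belonging to $\bN_+$ and $\bN_-$ has zero exponential type (Krein), and so it is constant
if it is bounded on a line. A function $\psi\in e^{-iaz}\bN_+$ belongs to $\bN_+$ if and only if
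$\limsup_{z\to\infty}\log|\psi(z)|/\Im z\le0$ on some, and then on every, ray $\arg z=\mathrm{const}$ in $\BC_+$
(Ahlfors--Heins).

\subsection{Type function}
\begin{Dn}
A Hamiltonian $H\ge0$ is \emph{definite} if for almost every $x$ there is $c\in\BR$ such that $H(x)+cJ>0$.
\end{Dn}
In this case $h-cj>0$, and simultaneous diagonalization gives, pointwise,
\begin{equation}\label{diag}
h=C\diag\{\Lambda_+,\Lambda_-\}C^*,\qquad CjC^*=j,\qquad \Lambda_\pm\ge0,
\end{equation}
with $\sigma_1(\Lambda_+)+\sigma_1(\Lambda_-)>0$. Every $H>0$ is definite. Furthermore, $H\in\cC(D)$ if and only if
\eqref{diag} holds with $\Lambda_+\sim|D|$ and $\Lambda_-=0$; in particular, such $H$ are definite. Indeed, in one direction
we complete $\gamma^*|D|^{-1/2}$ to a $j$-unitary matrix. In the other we put $\gamma=Z^*h^{1/2}$, where $Z$ is a measurable
isometry such that $h^{1/2}jh^{1/2}Z=Z|D|$.

The next proposition is a matrix version of the Krein--de Branges formula for the exponential type
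(see \cite{Ro} for $p=1$).

\begin{Pn}\label{Type}
Let \eqref{diag} hold a.e., let $O$ be a fixed outer function, and let $b_x$ be the inner factor of $Os^x_{11}$.
Then $b_x$ is entire and
\begin{equation}\label{bG}
b_x'(z)=izb_x(z)G(x),\qquad b_0=I_p,
\end{equation}
where $G(x)\sim\Lambda_+(x)$ a.e. Moreover, $\det\omega_x=\exp\big(iz\int_0^x\tr\Lambda_-\,dt\big)$.
\end{Pn}
\begin{proof}
The determinants of $b_x$ and $\theta_x$ agree, so $b_x$ is entire. Put
$\kappa_k(U)=\sup\{a:\ e^{-iaz}\wedge^kU\in\bN_+\}$, where $\wedge^k$ is the exterior power.
Outer factors on either side do not change $\kappa_k$, and for Schur functions
\begin{equation}\label{kap}
\kappa_k(U)=\inf_{z\in\BC_+}\frac{-\log\|\wedge^kU(z)\|}{\Im z}.
\end{equation}
By \eqref{prod}, $b_x^{-1}b_y$ differs from $s_{11}^\Delta$ by outer factors. Hence it is inner, and the two functions have the
same numbers $\kappa_k=\kappa_k(\Delta)$. In particular,
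\[
\tr\big(-i\,\partial_z(b_x^{-1}b_y)(0)\big)=\kappa_p(\Delta)\le\log|\det (W_\Delta)_{11}(-i)|\le p\int_\Delta\|h\|dt,
\]
and (B) gives \eqref{bG} with a locally summable $G\ge0$. We claim that
\begin{equation}\label{lim}
\lim_{\ve\downarrow0}\ve^{-1}\kappa_k\big((x,x+\ve)\big)=\sigma_k(\Lambda_+(x))\quad\text{a.e.}
\end{equation}
Let $x$ be a Lebesgue point of $h$, $C=C(x)$, and $\Delta=(x,x+\ve)$. By \eqref{prod}, replacing $W_\Delta$ with
$C^{-1}W_\Delta C$ does not change $\kappa_k(\Delta)$. Since
$C^{-1}W_\Delta(i/\ve)C\to\diag\{e^{-\Lambda_+(x)},e^{\Lambda_-(x)}\}$, formula \eqref{kap} shows that the upper limit is at most
$\sigma_k(\Lambda_+(x))$.

For the lower bound fix $\Delta=(x,y)$, $z\in\BC_+$, and a $k\times p$ matrix $Q$ with $QQ^*=I_k$. Put
$Y(t)=Q[I_p\ \ {-s_{12}^\Delta}]W_x^{-1}W_t$ and $\rho=YjY^*$. Then
\[
\rho'=-2\Im z\,YhY^*,\qquad \rho(x)\le I_k,\qquad \rho(y)=Qs_{11}^\Delta(s_{11}^\Delta)^*Q^*>0 .
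\]
If $Z(t)$ is the left $k\times p$ block of $Y(t)C(t)$, then $0<\rho\le ZZ^*$ and $YhY^*\ge Z\Lambda_+Z^*$. Therefore
\[
\tr(\rho^{-1}YhY^*)\ge\tr\big(Z^*(ZZ^*)^{-1}Z\Lambda_+\big)\ge\sigma_k(\Lambda_+),
\]
because $Z^*(ZZ^*)^{-1}Z$ is an orthogonal projector of rank $k$. Integrating $(\log\det\rho)'$ and maximizing over $Q$, we get
$\kappa_k(\Delta)\ge\int_\Delta\sigma_k(\Lambda_+)dt$. This proves \eqref{lim}.

Now apply \eqref{lim} to the Hamiltonian $\diag\{G,0\}$, whose solution is $\diag\{b_x,I_p\}$. The limit on the left is the same, so
$\sigma_k(G)=\sigma_k(\Lambda_+)$ for all $k$. The last assertion follows from
$\det s^x_{11}/\det s^x_{22}=\det W_x=\exp\big(iz\int_0^x\tr(\Lambda_+-\Lambda_-)dt\big)$.
\end{proof}

Denote by $\cG(D)$ the set of measurable $G$ with $G(x)\sim|D|$ a.e. It consists of one element exactly when $D$ is scalar.
For $G\in\cG(D)$, $x<y$, and $z\in\BC_+$, the solution of \eqref{bG} satisfies
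\begin{equation}\label{bb}
\|b_x^{-1}b_y\|\le e^{-d_-(y-x)\Im z},\qquad \|b_y^{-1}b_x\|\le e^{d_+(y-x)\Im z}.
\end{equation}
In particular, $PW_{d_-x}\subset\cK(b_x)\subset PW_{d_+x}$.

\begin{Rk}\label{Tr}
Let $f,\wt f$ be holomorphic and strictly contractive at each point of $\BC_+$, let $b,\theta$ be inner, and let $\theta^{-1}(I_p-f)b$ be outer.
If $f-\wt f\in\theta\bH^\infty$, then $\theta^{-1}(I_p-\wt f)b$ is outer too. Indeed, it belongs to $\bH^\infty$, and its determinant is
a constant multiple of $\det(I_p-\wt f)$.
\end{Rk}

\begin{Tm}\label{Direct}
Let $H\in\cC(D)$. Then there is a unique Weyl function $\vp$, and $\Im\vp>0$. We have $\omega_x=I_p$ and
\begin{equation}\label{f}
f-s_{12}^x\in\theta_x\bH^\infty,\qquad\text{where}\quad f:=(\vp-iI_p)(\vp+iI_p)^{-1}.
\end{equation}
The inner factor $b_x$ of $\big(w_{22}(x,\cdot)-w_{12}(x,\cdot)\big)^{-1}$ satisfies \eqref{bG} with some $G\in\cG(D)$, and
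$\theta_x$ is the inner factor of $(I_p-f)b_x$.
\end{Tm}
\begin{proof}
Proposition \ref{Type} with $O=I_p$ gives $\omega_x=I_p$ and $\|\theta_x(z)\|\le e^{-d_-x\Im z}$. By \eqref{prod}, the functions $s_{12}^x$
converge to a Schur function $f$ with $f-s_{12}^x\in\theta_x\bH^\infty$. For $y(x)=W_x(z)^{-1}\xi$ we have
\[
(y^*jy)'=2\Im z\,|\gamma jy|^2,\qquad |\gamma jy|^2\ge d_-\,y^*jy .
\]
So $\gamma jy\notin L^2$ if $\xi^*j\xi>0$, and the vectors $\xi$ with $\gamma jy\in L^2$ form a space of dimension at most $p$.
Since $W_x^{-1}[s_{12}^x;I_p]=[0;s_{22}^x]$, Fatou's lemma yields
\[
2\Im z\int_0^\infty|\gamma jy|^2dx\le-\xi^*j\xi\qquad\text{for }\xi=[f(z)g;g],\ g\in\BC^p.
\]
If here $\xi^*j\xi=0$, then $y\equiv\xi$ and $j\xi\in\ker\gamma$. As $j$ is negative definite on $\ker\gamma$, we get $\xi=0$. Thus $\|f(z)\|<1$.
The equality $\beta w=-\gamma jW^{-1}KJ$ now shows that $\vp=i(I_p+f)(I_p-f)^{-1}$ is the only Weyl function.

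Finally, $w_{22}-w_{12}=W_{11}^\#-W_{21}^\#=s_{11}^{-1}(I_p-s_{12})$. Hence $\theta_x^{-1}(I_p-s_{12}^x)b_x$ is outer, and by Remark \ref{Tr} so is
$\theta_x^{-1}(I_p-f)b_x$. It remains to apply Proposition \ref{Type} with $O=(I_p-f)^{-1}$.
\end{proof}

\begin{Dn}
The function $G$ from Theorem \ref{Direct} is the \emph{type function} of $H$.
\end{Dn}

\begin{Rk}\label{HD}
If $H$ belongs to the class $\cH(D)$ of \cite{FKS}, then $G\equiv|D|$. Indeed, the formula for $w$ in
\cite[Proposition 4.1]{FKS} shows that $w(l,z)[0;I_p]e^{izl|D|}=O(1+|z|)$ in $\BC_+$. So $b_l^{-1}e^{izl|D|}$ is inner.
Its determinant is $1$, and therefore it equals $I_p$.
\end{Rk}

\section{Definite Hamiltonians: regularity and uniqueness}\label{Dens}

Let $W$ be entire and $j$-inner, and let $\cB(W)$ be the Hilbert space of entire functions $E=[E_1;E_2]$ whose reproducing kernel is
the quotient in \eqref{ker}. We begin with some known formulas (cf. \cite{AD1}). We have
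\[
L(z)\big(j-W(z)jW(\lambda)^*\big)L(\lambda)^*=I-\Sigma(z)\Sigma(\lambda)^*,\qquad
L:=\begin{bmatrix}I_p&-s_{12}\\0&-s_{22}\end{bmatrix}.
\]
Thus $E\mapsto LE$ maps $\cB(W)$ unitarily onto $\cK(\Sigma)$. In terms of boundary values, $E\in\cB(W)$ means that
$LE\in\bH^2_+$ and $\Sigma^*LE\in\bH^2_-$, that is,
\begin{equation}\label{mem}
\begin{gathered}
E^+:=E_1-s_{12}E_2\in\bH^2_+,\qquad s_{22}E_2\in\bH^2_+,\\
E^-:=E_2-s_{12}^*E_1\in\bH^2_-,\qquad s_{11}^*E_1\in\bH^2_- .
\end{gathered}
\end{equation}
The scalar product is
\begin{equation}\label{sp}
\langle F,E\rangle=\frac1{2\pi}\int_\BR\big((E^+)^*F_1+(E^-)^*F_2\big)dt .
\end{equation}
The integrand equals $(LE)^*LF$ and is summable, although its two terms need not be.

Let $f$ be a Schur function with $f-s_{12}\in\theta\bH^\infty\omega$. For $u\in\cK(\theta)$ and $v\in\cK_-(\omega)$ put
\begin{equation}\label{Fuv}
F[u,v]=[u+P_-fv;\ P_+f^*u+v],\qquad F[u]=F[u,0].
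\end{equation}
Neither $F[u,v]$ nor $\langle fv,u\rangle$ changes when $f$ is replaced by $s_{12}$. Hence \eqref{mem} and \eqref{sp} give $F[u,v]\in\cB(W)$ and
\begin{gather}
\langle F[u,v],E\rangle=\langle u,E^+\rangle+\langle v,E^-\rangle,\label{ort}\\
\|F[u,v]\|_{\cB(W)}^2=\|u\|^2+\|v\|^2-\|P_+f^*u\|^2-\|P_-fv\|^2-2\Re\langle fv,u\rangle.\label{norm}
\end{gather}
Regularity of $W$ in the sense of \cite{AD1} amounts to the density of these functions. We obtain it from the following lemma.
The gluing of Cauchy transforms in its proof is a device from the scalar theory \cite{dB}.

\begin{La}\label{Gap}
Let $F,E\in\cB(W)$, let $\vartheta_1,\vartheta_2$ be entire inner functions, and let $\delta_1,\delta_2\ge0$, $\delta_1+\delta_2>0$. If
\[
\vartheta_1^{-1}F_1\in\bN_-,\quad \vartheta_2F_2\in\bN_+,\quad
E^+\in e^{i\delta_1t}\vartheta_1\bH^2_+,\quad E^-\in e^{-i\delta_2t}\vartheta_2^*\bH^2_-,
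\]
then $\langle F,E\rangle=0$.
\end{La}
\begin{proof}
Fix $a\in(-\delta_2,\delta_1)$ and put $\psi_-=e^{iat}(E^+)^*F_1$, $\psi_+=e^{iat}(E^-)^*F_2$. Then $\psi=\psi_++\psi_-\in L^1$, and
$\psi_\pm\in e^{\pm i\ve z}\bN_\pm$ for some $\ve>0$. So $\psi_\pm(\pm i\eta)$ decay exponentially as $\eta\to+\infty$. Define
\[
\Psi(z)=\frac1{2\pi i}\int_\BR\frac{\psi(t)dt}{t-z},\qquad g=\Psi\mp\psi_\pm\ \text{ in }\BC_\pm .
\]
Each $\psi_\pm$ is a finite sum of products of an entire function and a function from $\bH^2_\pm$. Hence $\psi\in L^2_{\rm loc}$, and both halves
of $g$ attain their boundary values in $L^2_{\rm loc}$. These values agree by the jump formula, so $g$ is entire by Morera's theorem.
As a linear combination of Herglotz functions, $\Psi$ belongs to $\bN_\pm$. Thus $g\in\bN_\pm$, and $g(i\eta)\to0$ as $\eta\to\pm\infty$.
By (C), $g=0$. It follows that $\eta\Psi(i\eta)\to0$, that is, $\int\psi\,dt=0$. Let $a\to0$ and use \eqref{sp}.
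\end{proof}

\begin{Tm}\label{Reg}
If $H$ is definite, then for every $y$ the functions $F[u,v]$ with $u\in\cK(\theta_y)$, $v\in\cK_-(\omega_y)$ are dense in $\cB(W_y)$.
\end{Tm}
\begin{proof}
Let $E$ be orthogonal to these functions. By \eqref{ort}, $E^+\in\theta_y\bH^2_+$ and $E^-\in\omega_y^*\bH^2_-$.
For $\Delta=(x,y)$ put $\delta_1=\int_\Delta\sigma_1(\Lambda_+)dt$ and $\delta_2=\int_\Delta\sigma_1(\Lambda_-)dt$, so that $\delta_1+\delta_2>0$.
Since $h\mp\sigma_1(\Lambda_\pm)j\ge0$, the functions $e^{-i\delta_1z}W_\Delta$ and $e^{i\delta_2z}W_\Delta$ are $j$-inner. Hence
$e^{-i\delta_1z}s_{11}^\Delta$ and $e^{-i\delta_2z}s_{22}^\Delta$ are Schur functions. By \eqref{prod}, both
$e^{-i\delta_1z}\theta_x^{-1}\theta_y$ and $e^{-i\delta_2z}\omega_y\omega_x^{-1}$ are inner.

The kernel $\bk_y-\bk_x$ is positive, so $\cB(W_x)\subset\cB(W_y)$ contractively. Relations \eqref{mem} for $W_x$ show that every
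$F\in\cB(W_x)$ satisfies $\theta_x^{-1}F_1\in\bN_-$ and $\omega_xF_2\in\bN_+$. By Lemma \ref{Gap}, $E\perp\cB(W_x)$. As $x\uparrow y$, the functions
$\bk_x(\cdot,\lambda)\xi$ stay bounded in $\cB(W_y)$ and converge pointwise, hence weakly, to $\bk_y(\cdot,\lambda)\xi$.
Thus $\xi^*E(\lambda)=0$ for all $\xi$ and $\lambda$.
\end{proof}

Objects corresponding to a second Hamiltonian $\wt H$ carry a tilde.

\begin{Tm}\label{Uniq}
Definite Hamiltonians $H$ and $\wt H$ coincide a.e.\ on $(0,l)$ if and only if
\begin{equation}\label{same}
\theta_x=\wt\theta_x,\quad \omega_x=\wt\omega_x\quad(x\le l),\qquad s_{12}^l-\wt s_{12}^{\;l}\in\theta_l\bH^\infty\omega_l .
\end{equation}
\end{Tm}
\begin{proof}
Necessity is trivial. By \eqref{ker} and Theorem \ref{Reg},
\begin{equation}\label{var}
\xi^*\Big(\int_0^xh\,dt\Big)\xi=\xi^*\bk_x(0,0)\xi=\sup_{u,v}\Big(2\Re\,\xi^*F[u,v](0)-\|F[u,v]\|^2_{\cB(W_x)}\Big).
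\end{equation}
Under \eqref{same} we may take $f=s_{12}^l$ in \eqref{Fuv} and \eqref{norm} for both systems and all $x\le l$. So the right-hand sides coincide.
\end{proof}

\section{Canonical system. Inverse problem}\label{InvS}

Let $\vp$ be any holomorphic function with $\Im\vp>0$ in $\BC_+$, and let $G\in\cG(D)$. Define $f$ as in \eqref{f} and $b_x$ by \eqref{bG},
and let $\theta_x$ be the inner factor of $(I_p-f)b_x$. If $D$ is scalar, then simply $\theta_x=b_x=e^{izx|D|}$.
Proposition \ref{Type}, applied to $h=\diag\{G,0\}$ and $O=I_p-f$, gives
\begin{equation}\label{hatG}
\theta_x'=iz\theta_x\wh G(x),\qquad \wh G\in\cG(D).
\end{equation}
The same argument with $O=(I_p-f)^{-1}$ shows that $G\mapsto\wh G$ is a bijection of $\cG(D)$ for fixed $f$.

Introduce bounded operators $S_x\ge0$ in $\cK(\theta_x)$ and $\Pi_x:\BC^{2p}\to\cK(\theta_x)$ by
\[
\langle S_xu,u\rangle=\mathfrak s[u]:=\|u\|^2-\|P_+f^*u\|^2,\qquad
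K\Pi_x^*u=\Gamma u:=[u(0);(P_+f^*u)(0)].
\]
We do not assume that $S_x$ has a bounded inverse. We put
\[
B(x)=\Pi_x^*S_x^{-1}\Pi_x:=\lim_{\ve\downarrow0}\Pi_x^*(S_x+\ve I)^{-1}\Pi_x,\qquad M(x)=KB(x)K^*,
\]
whenever this monotone limit is finite. Equivalently,
\begin{equation}\label{M}
\xi^*M(x)\xi=\sup_{u\in\cK(\theta_x)}\big(2\Re\,\xi^*\Gamma u-\mathfrak s[u]\big).
\end{equation}

\begin{Tm}\label{Inv}
Let $\Im\vp>0$ and $G\in\cG(D)$. There is a Hamiltonian $H\in\cC(D)$ with Weyl function $\vp$ and type function $G$ if and only if $B$ is
finite and locally absolutely continuous on $[0,\infty)$. This Hamiltonian is unique, and
\begin{equation}\label{rec}
H(x)=\frac d{dx}\,\Pi_x^*S_x^{-1}\Pi_x\quad\text{a.e.}
\end{equation}
In particular, for scalar $D$ the Weyl function alone determines $H\in\cC(D)$.
\end{Tm}
\begin{proof}
If $H$ exists, its associated pairs are $\{\theta_x,I_p\}$ by Theorem \ref{Direct}. Comparing \eqref{var} and \eqref{M}, we get
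$M(x)=\int_0^xh\,dt$. This proves necessity and \eqref{rec}. Note also that $\cB(W_x)$ is the completion of
$\{F[u]:u\in\cK(\theta_x)\}$ in the norm $\mathfrak s[u]^{1/2}$, so the inclusions $\cB(W_x)\subset\cB(W_y)$ are isometric.

We prove sufficiency on an arbitrary interval $[0,l]$. Steps 1--3 use only the finiteness of $B(l)$.

\emph{Step 1: construction of $W_x$.} Put $(Ru)(z)=(u(z)-u(0))/z$. On $PW_a$, the Fourier transform turns $R$ into $i\int_s^a\cdot\,dt$.
So $R$ is a quasinilpotent Hilbert--Schmidt operator, and $\langle Ru,v\rangle-\langle u,Rv\rangle=iv(0)^*u(0)$.
Being an integral of left shifts, $R$ preserves $\cK(\theta_x)$ and commutes with $P_+f^*$. Hence
\begin{equation}\label{id}
S_xR-R^*S_x=i\Gamma^*j\Gamma,\qquad F[u](z)=\Gamma(I-zR)^{-1}u .
\end{equation}
Equip $\cK(\theta_x)$ with the scalar product $\langle(S_x+\ve I)u,v\rangle$, and denote adjoints by $\dagger$. Then
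$R-R^\dagger=i\Gamma^\dagger\diag\{(1+\ve)I_p,-I_p\}\Gamma$ and $\Gamma\Gamma^\dagger\le M(x)$. Since $\tr R^2=0$, we have
\begin{equation}\label{HS}
2\|R\|_2^2=\|R-R^\dagger\|_2^2,
\end{equation}
which stays bounded as $\ve\to0$. Carleman's inequality for quasinilpotent operators \cite[Section XI.6]{DS} states that
$\|(I-zR)^{-1}\|\le\exp\frac12(1+|z|^2\|R\|_2^2)$. Letting $\ve\to0$, we see that $R$, $(I-zR)^{-1}$, and $\Gamma$ extend boundedly to the Hilbert space
$\cZ_x$ generated by the form $\mathfrak s$ on $\cK(\theta_x)$. With adjoints now taken in $\cZ_x$, put
\[
W_x(z)=I_{2p}+iz\Gamma(I-zR)^{-1}\Gamma^\dagger j .
\]
Since $R-R^\dagger=i\Gamma^\dagger j\Gamma$, the quotient in \eqref{ker} equals
\[
\bk_x(z,\lambda)=\Gamma(I-zR)^{-1}\big(\Gamma(I-\lambda R)^{-1}\big)^\dagger .
\]
Thus $W_x$ is entire and $j$-inner, $\bk_x(0,0)=M(x)$, and the functions $F[u]$ with $u\in\cK(\theta_x)$ form a dense subset of $\cB(W_x)$.
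The spaces $\cZ_x$ increase with $x$, and hence so does $\bk_x(z,z)$. Therefore $W_\Delta=W_x^{-1}W_y$ is $j$-inner for $x<y$.

\emph{Step 2: the associated pair $\{\theta,\omega\}$ of $W_x$.} Apply \eqref{mem} to $E=F[u]$, $u\in\cK(\theta_x)$. We get $u\perp s_{11}^x\bH^2_+$ and
$u\perp(f-s^x_{12})\bH^2_+$, that is,
\begin{equation}\label{int}
\cK(\theta_x)\subset\cK(\theta),\qquad f-s_{12}^x\in\theta_x\bH^\infty .
\end{equation}
The scalar function $\phi=\det O_1\det O_2$ is bounded and outer, and $\phi s_{11}^{-1}$, $\phi s_{22}^{-1}$ are bounded on $\BR$. So the map
$E\mapsto(\bar\phi\,\theta_x^*E_1,\ \phi E_2)$ is bounded from $\cB(W_x)$ to $L^2\oplus L^2$. It sends the dense set of Step 1, and therefore all of
$\cB(W_x)$, into $\bH^2_-\oplus\bH^2_+$. Apply this to the functions $F[u,0]$ and $F[0,v]$ built from $s_{12}^x$, $u\in\cK(\theta)$, and $v\in\cK_-(\omega)$.
As $\phi$ is outer, we obtain $u\in\cK(\theta_x)$ and $v=0$. Thus $\{\theta,\omega\}=\{\theta_x,I_p\}$.

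\emph{Step 3: a lower bound.} Put $\delta=d_-|\Delta|$. By \eqref{hatG}, \eqref{bb}, and \eqref{prod}, $e^{-i\delta z}s_{11}^\Delta\in\bH^\infty$.
Multiplication of $W_\Delta$ by $e^{-i\delta z}$ multiplies $s_{11}$ by $e^{-i\delta z}$ and $s_{22}$ by $e^{i\delta z}$, and leaves $s_{12},s_{21}$ unchanged.
So $e^{-i\delta z}W_\Delta$ is $j$-inner by (A). For $M(\Delta)=M(y)-M(x)$, fact (B) gives
\begin{equation}\label{low}
M(\Delta)\ge0,\qquad M(\Delta)-d_-|\Delta|\,j\ge0 .
\end{equation}
The matrices $M'$ and $M'-d_-j$ are thus nonnegative a.e., and they have no common null vector. Hence
\begin{equation}\label{pos}
M'-cj>0\qquad(0<c<d_-)\quad\text{a.e.}
\end{equation}

\emph{Step 4.} Let $M$ be absolutely continuous on $[0,l]$. By (B), $W'=izWhj$ with $h=M'$, and by \eqref{pos} the Hamiltonian $H=B'$ is definite.
Proposition \ref{Type} with $O=I_p$, together with Step 2, gives $\Lambda_+\sim\wh G\sim|D|$ and $\Lambda_-=0$. So \eqref{class} holds on $(0,l)$.
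If this is true for all $l$, then $s_{12}^x\to f$ by \eqref{int}. By Theorem \ref{Direct}, the Weyl function of $H$ is $\vp$ and its type function is $G$.
\end{proof}

\begin{Tm}\label{BM}
Let $H,\wt H\in\cC(D)$, let $l>0$, and fix a ray $\arg z=\mathrm{const}$ in $\BC_+$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $H=\wt H$ a.e.\ on $(0,l)$.
\item[(b)] $G=\wt G$ a.e.\ on $(0,l)$, and $b_l^{-1}(\vp-\wt\vp)\in\bN_+$.
\item[(c)] $G=\wt G$ a.e.\ on $(0,l)$, and for every $a<l$ we have $b_a^{-1}(\vp-\wt\vp)=O(1)$ as $z\to\infty$ on the ray.
\end{itemize}
\end{Tm}
\begin{proof}
With the outer function $O=\theta_l^{-1}(I_p-f)b_l$ we have
\[
b_l^{-1}(\vp-\wt\vp)=2i\,O^{-1}\theta_l^{-1}(f-\wt f)(I_p-\wt f)^{-1}.
\]
So the second condition in (b) means that $f-\wt f\in\theta_l\bH^\infty$, and (a) implies (b) by \eqref{f}.
If (b) holds, Remark \ref{Tr} gives $\theta_x=\wt\theta_x$ for $x\le l$. Then $S_x=\wt S_x$ and $\Pi_x=\wt\Pi_x$, and (a) follows from \eqref{rec}.
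Finally, $b_l^{-1}(\vp-\wt\vp)$ always belongs to $e^{-id_+lz}\bN_+$. Hence (b) and (c) are equivalent by (C) and by \eqref{bb} with $x=a$, $y=l$.
\end{proof}

\begin{Rk}
Let $G=\wt G\equiv|D|$, which is automatic for scalar $D$ and in $\cH(D)$. Then $H=\wt H$ on $(0,l)$ if and only if, for all $k$ and all $a<l$,
the $k$-th row of $\vp-\wt\vp$ is $O(e^{-|d_k|a\Im z})$ on the ray. Theorem 4.5 of \cite{FKS} gives sufficiency in $\cH(D)$ and requires the
largest rate $d_+$ in every row.
\end{Rk}

\section{Triangular factorization}\label{Fact}

We now verify the criterion of Theorem \ref{Inv} for a large class of data. Let
\begin{equation}\label{Her}
\vp(z)=\nu+\int_\BR\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\tau(t),\qquad \nu=\nu^*,
\end{equation}
where $\tau\ge0$ is a $p\times p$ measure with $\int(1+t^2)^{-1}d\tau<\infty$. We call $\tau$ \emph{sampling} for a space of functions $g$ if
\begin{equation}\label{samp}
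c_1\|g\|^2\le\int_\BR g^*\,d\tau\,g\le c_2\|g\|^2\qquad(c_1,c_2>0)
\end{equation}
on this space. For $G\in\cG(D)$ define $\cF_0$ and $T_l$ on $L^2_p(0,l)=L^2((0,l),\BC^p)$ by
\[
(\cF_0q)(z)=\int_0^lb_x(z)G(x)^{1/2}q(x)dx,\qquad \langle T_lq,q\rangle=\int_\BR(\cF_0q)^*d\tau\,\cF_0q .
\]
For $G\equiv|D|$ these are, up to constant factors $|D|^{1/2}$, the operators with $|D|$-difference kernels from \cite{FKS}.
There the kernel is assumed to be square-summable; we make no such assumption.

\begin{Tm}\label{Fac}
Let $\tau$ be sampling for $\cK(b_l)$, where $l>0$. Then $B$ is finite and absolutely continuous on $[0,l]$. Moreover, $T_l=U^*U$, where $U^{\pm1}$ are bounded and
$UL^2_p(0,x)=L^2_p(0,x)$ for all $x\le l$.
\end{Tm}
\begin{proof}
Since $\cK(b_l)\supset PW_{d_-l}$, we have $\Im\vp>0$. Put $\Upsilon u=u-P_+f^*u$. For every $\vp$ of the form \eqref{Her},
\begin{equation}\label{stau}
2\,\mathfrak s[u]=\int_\BR(\Upsilon u)^*d\tau\,\Upsilon u\qquad(u\in PW_a,\ a>0).
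\end{equation}
Indeed, for linear combinations of the functions $\xi/(z-\bar\lambda)$, $\lambda\in\BC_+$, this equality is the identity
\[
2i\big(I_p-f(z)f(\lambda)^*\big)=(I_p-f(z))\big(\vp(z)-\vp(\lambda)^*\big)(I_p-f(\lambda))^* .
\]
Such combinations approximate $u=\int_0^\infty e^{izs}\wh u(s)ds$ in the norm of $\wh u$ in $L^2(e^sds)$. The operator $P_+f^*$ is contractive in this norm,
because it commutes with left shifts and so does not increase $\int_s^\infty|\wh u|^2$. This norm also dominates the $L^2$ norm and the uniform norm on $\BR$,
and \eqref{stau} follows.

A function $g\in\bH^2_+$ is orthogonal to $\Upsilon\cK(\theta_x)$ if and only if $(I_p-f)g\in\theta_x\bH^2_+$, that is, $g\in b_x\bH^2_+$.
So $\Upsilon\cK(\theta_x)$ is dense in $\cK(b_x)$. Thus, for $x\le l$, the map $\Upsilon$ identifies $\cZ_x$ with $\cK(b_x)$ taken with an equivalent norm, and it
commutes with $R$. In particular, $R$ and $u\mapsto(\Upsilon u)(0)$ are bounded in $\cZ_l$. With $\ell(u)=u(0)+(P_+f^*u)(0)$, identity \eqref{id} reads
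\[
\langle S_lRu,v\rangle-\langle S_lu,Rv\rangle=\tfrac i2\big((\Upsilon v)(0)^*\ell(u)+\ell(v)^*(\Upsilon u)(0)\big).
\]
Choosing $p$ elements $v$ for which the vectors $(\Upsilon v)(0)$ form a basis, we see that $\ell$ is bounded too.
Hence $\Gamma$ is bounded, $B(l)$ is finite, and \eqref{low}, \eqref{pos} hold.

Let $R_\Delta$ be the quasinilpotent operator induced by $R$ in $\cK(b_y)/\cK(b_x)$. Computing as in \eqref{HS}, we find that $2\|R_\Delta\|_2^2$ equals
$\tr\,(M(\Delta)j)^2$ in the norm of $\cZ_y\ominus\cZ_x$, and equals $\tr\,(\int_\Delta G)^2$ in the norm inherited from $\bH^2_+$. By \eqref{samp},
\[
\tr\,(M(\Delta)j)^2\le(c_2/c_1)\,p\,d_+^2|\Delta|^2 .
\]
The eigenvalues of $M(\Delta)j$ are real, so they are $O(|\Delta|)$. The function $N(x)=M(x)-\frac12d_-xj$ is nondecreasing by \eqref{low}, and we obtain
\[
\det N(\Delta)=\big|\det\big(M(\Delta)j-\tfrac12d_-|\Delta|I\big)\big|\le c_3|\Delta|^{2p}.
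\]
On the other hand, by \eqref{pos} the real eigenvalues of $M'j$ lie outside $(0,d_-)$. So $\det N'\ge(d_-/2)^{2p}$ a.e., and Minkowski's determinant
inequality gives $\det\int_\Delta N'\ge(d_-|\Delta|/2)^{2p}$. Since $\int_\Delta N'\le N(\Delta)$, the eigenvalues of $(\int_\Delta N')^{-1}N(\Delta)$ are at least $1$,
and their product is at most $c_4=c_3(2/d_-)^{2p}$. Therefore
\[
N(\Delta)\le c_4\int_\Delta N'\,dx\qquad\text{for all }\Delta\subset(0,l).
\]
This proves absolute continuity.

Let $H=B'$ and $\cF q=\int_0^lW_x(z)\gamma(x)^*q(x)dx$. By \eqref{ker}, $\cF$ is a coisometry onto $\cB(W_l)$ which maps $L^2_p(0,x)$ onto $\cB(W_x)$.
It takes $\chi_{(0,x)}\gamma\xi$ to $\bk_x(\cdot,0)\xi$. Both have squared norm $\xi^*M(x)\xi$, since the inclusions are isometric.
So the functions $\chi_{(0,x)}\gamma\xi$ are orthogonal to $\ker\cF$. They are total in $L^2_p(0,l)$, and hence $\cF$ is unitary. In the same way $\cF_0$ maps
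$L^2_p(0,x)$ unitarily onto $\cK(b_x)$. The map $\iota:\Upsilon u\mapsto F[u]$ extends to an isomorphism of $\cK(b_l)$ onto $\cB(W_l)$ taking $\cK(b_x)$ onto $\cB(W_x)$.
By \eqref{stau}, $U=\sqrt2\,\cF^{-1}\iota\,\cF_0$ is the required factor.
\end{proof}

For $p=1$ the bound on $\det N(\Delta)$ is a Muckenhoupt-type condition. Conditions of this kind were obtained in \cite{B} by a different method,
from a Szeg\H{o}-type theorem.

\begin{Cy}
Every positive, bounded, and boundedly invertible Wiener--Hopf operator $T$ in $L^2_p(0,\infty)$ has the form $T=U^*U$, where $U^{\pm1}$ are bounded and
$UL^2_p(0,x)=L^2_p(0,x)$ for all $x>0$.
\end{Cy}
\begin{proof}
The symbol $\rho$ of $T$ satisfies $c_1I_p\le\rho\le c_2I_p$. Apply Theorem \ref{Fac} with $D=-I_p$ and $d\tau=\rho\,dt/2\pi$.
The factors constructed for different $l$ extend one another, and $c_1\|q\|^2\le\|Uq\|^2\le c_2\|q\|^2$.
\end{proof}

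\begin{Cy}\label{Iso}
Let $\vp$ have the form \eqref{Her}, with $\tau$ sampling for each $PW_a$. Then, for every $D<0$, the map $H\mapsto G$ is a bijection from the set of
Hamiltonians in $\cC(D)$ with Weyl function $\vp$ onto $\cG(D)$. Consequently, $H\mapsto\vp$ is injective on $\cC(D)$ if and only if $D$ is scalar.
\end{Cy}
This follows from Theorems \ref{Inv} and \ref{Fac}. By the spectral representation of the operators $S_l$ in \cite[Section 4]{FKS}, the corollary
applies to the Weyl function of every $H\in\cH(D)$. In view of Remark \ref{HD}, the class $\cH(D)$ contains exactly one point of each such isospectral set.

\section{Counterexamples}\label{Ex}

Theorem \ref{Uniq} covers \eqref{class} for $D<0$ and for $D>0$. It covers no other invertible $D$.

\begin{Pn}
If $D$ is invertible and indefinite, there are two locally bounded Hamiltonians of the form \eqref{class} which differ a.e.\ and satisfy \eqref{same} for every $l$.
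\end{Pn}
\begin{proof}
After splitting off a constant direct summand, we may assume that $p=2$ and $d_1<0<d_2$. Put
\[
n(x)=\sqrt{|d_1|}\;x\,[\cos\log x\quad\sin\log x\quad1\quad0].
\]
Then $njn^*=n'jn^*=0$ and $n'j(n')^*=|d_1|$. Let $\gamma_\pm$ have the rows $n'\pm n/2$ and $[0\ \ 0\ \ 0\ \ \sqrt{d_2}]$, and let $h_\pm=\gamma_\pm^*\gamma_\pm$.
We have $\gamma_\pm j\gamma_\pm^*=-D$, $h_+-h_-=(n^*n)'\ne0$, and $h_\pm jn^*=0$. Differentiation now shows that $W_+=W_-V$, where $V=I+izn^*nj$.
The function $V$ is a $j$-inner polynomial, so $s_{11}^V$ and $s_{22}^V$ are outer. Hence \eqref{same} follows from \eqref{prod}.
\end{proof}

Corollary \ref{Iso} suggests that $\vp$ and $G$ might always be independent, so that the criterion of Theorem \ref{Inv} would be a condition on $\vp$ alone.
This is false.

\begin{Pn}
For every non-scalar $D<0$ there are a Weyl function $\vp$ of some $H\in\cC(D)$ and a function $\wt G\in\cG(D)$ such that no Hamiltonian in $\cC(D)$
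has the data $(\vp,\wt G)$.
\end{Pn}
\begin{proof}
Put $d=(\tr|D|-d_+)/(p-1)<d_+$, $l_0=\frac1{2(d_+-d)}$, $\alpha=dl_0$, and $a=\alpha+\frac12$. Choose unit vectors $e_0,e_1,\ldots\in\BC^p$ with
$e_n^*e_{n-1}=\frac12$, and set
\[
Y_n=\exp(iz3^{-n}e_ne_n^*),\quad \Theta=e^{i\alpha z}\lim_{n\to\infty}Y_n\cdots Y_1,\quad f_0=\frac z{z+i}\,\Theta e_0e_0^* .
\]
The inner function $\Theta$ divides $e^{iaz}I_p$. The exponential polynomial $\vartheta_n=e^{i\alpha z}Y_n\cdots Y_1e_0$ has norm $1$ on $\BR$. Its leading term is
$2^{-n}e_ne^{ia_nz}$ with $a_n=a-3^{-n}/2$, and its other frequencies do not exceed $a_n-3^{-n}$.

\emph{Step 1: construction of $H$.} Permuting the entries of $|D|$ cyclically, choose $G\in\cG(D)$ and $l$ with $b_l=e^{iaz}I_p$.
Consider the objects of Section \ref{InvS} for $f_0$ and $G$; note that $\theta_l=b_l$. We have
\[
\mathfrak s[u]=\|u\|^2-\|f_0^*u\|^2+\|P_-f_0^*u\|^2\ge\|u/(t+i)\|^2+\|P_-f_0^*u\|^2 .
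\]
So $\mathfrak s[u]$ controls $\|F[u]/(t+i)\|^2$. For $u\in PW_a$ it therefore controls $|F[u](0)|^2$, as one sees by considering the Paley--Wiener function $F[u](z)\sin z/z$.
Thus $B(l)$ is finite.

On scalar functions from $PW_{a_n}$, the map $g\mapsto e^{-ia_nz}(I-P_{a_n})e_n^*\vartheta_ng$ equals $2^{-n}I$ plus a nilpotent combination of left shifts, so it is invertible.
Hence $\|P_{a_n}\vartheta_ng\|\le r_n\|g\|$ on $\bH^2_+$ for some $r_n<1$. Since $f_0$ is obtained from $\vartheta_ne_0^*$ by left multiplication by a Schur function,
$\|P_{a_n}f_0\|\le r_n$ as well. Thus $P_+f_0^*$ is a strict contraction in $PW_s$ for each $s<a$. As $f_0(i\infty)=0$, the corresponding Herglotz function has the form
\eqref{Her}, and by \eqref{stau} its measure is sampling for these $PW_s$.

By \eqref{bb} and Theorem \ref{Fac}, $B$ is absolutely continuous on $[0,x]$ for all $x<l$. It is monotone, and it is left-continuous by \eqref{M}, so it is absolutely
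continuous on $[0,l]$. Extend $B'$ by a constant to some $H\in\cC(D)$, and let $\vp$ and $f$ correspond to $H$. By \eqref{int} and \eqref{f},
$f-f_0\in e^{iaz}\bH^\infty$.

\emph{Step 2: the function $F_0=[\Theta e_0;e_0]$.} Let $\phi_n=(e^{i\ve z}-1)/(i\ve z)$ with $\ve=3^{-n}$, and let $u_n=\phi_n\Theta e_0$.
Only the leading term of $\vartheta_n$ contributes frequencies above $a$ to $u_n$. Hence
\[
\|u_n-P_au_n\|\le2^{-n}\|\phi_n\|=2^{-n}3^{n/2}\to0 .
\]
Moreover,
\[
P_+f_0^*u_n=\frac{z\phi_n(z)-i\phi_n(i)}{z-i}\,e_0,\qquad \|u_n\|^2-\|P_+f_0^*u_n\|^2\le1 .
\]
Since $P_+f^*=P_+f_0^*$ on $PW_a$, the functions $F[P_au_n]$ built from $f$ have bounded norms \eqref{norm} and converge pointwise to $F_0$.

\emph{Step 3: construction of $\wt G$.} On an interval of length $t_n=3^{-n}/(d_+-d)$, keep $e_n$ as an eigenvector with eigenvalue $d_+$ and permute the other eigenvalues
of $|D|$ cyclically, for equal times, in a fixed orthonormal basis of $e_n^\perp$. This produces the factor $e^{idt_nz}Y_n$. Placing these intervals in $(0,l_0)$ from right to left,
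we obtain $\wh G\in\cG(D)$ for which the solution $\wt\theta_x$ of \eqref{hatG} satisfies $\wt\theta_{l_0}=\Theta$. Let $\wt G$ be the preimage of $\wh G$ under the bijection
determined by $f$.

Suppose that $\wt H\in\cC(D)$ has the data $(\vp,\wt G)$. For large $y$ we have $\cK(\wt\theta_y)\supset PW_a$, so $F_0\in\cB(\wt W_y)$ by Step 2. If $l_0<x<y$ and
$E\in\cB(\wt W_y)\ominus\cB(\wt W_x)$, then by \eqref{ort}
\[
E^+\in\wt\theta_x\bH^2_+\subset e^{id_-(x-l_0)t}\Theta\bH^2_+ .
\]
Lemma \ref{Gap} gives $F_0\perp E$. Thus $F_0\in\cB(\wt W_x)$, with norm independent of $x$, and for $\xi=[0;e_0]$ we get
\[
1=|\xi^*F_0(0)|^2\le\|F_0\|^2\,\xi^*\wt M(x)\xi\qquad(l_0<x<y).
\]
However, $f\in\Theta\bH^\infty$, so $P_+f^*$ vanishes on $\cK(\Theta)$, and $\xi^*\wt M(l_0)\xi=0$ by \eqref{M}. This contradicts the continuity of $\wt M$.
\end{proof}

\end{document}
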